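\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage{fullpage}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator*{\avg}{avg}

\title{Collusion Rings Without Short Cycles are Large:\\ The Caccetta--H\"aggkvist Conjecture for Bipartite Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Bredereck, and Nichterlein [AAAI '22] proposed to fight collusion in peer review by forbidding review cycles of length at most~$z$.
We ask how large a collusion ring must be to survive this defense.
This is an extremal question on the girth of bipartite digraphs.

We prove that a bipartite digraph contains a directed cycle of length at most $4/(\alpha+\beta)$ if every vertex of one side points to at least an $\alpha$-fraction of the opposite side and every vertex of the other side to at least a $\beta$-fraction, where $\alpha,\beta>0$.
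The bound is attained for every even girth.
It settles a conjecture of Seymour and Spirkl [Combinatorica '20].
It also proves the Caccetta--H\"aggkvist conjecture for all bipartite digraphs and, more generally, for all digraphs whose cycle lengths have a common divisor larger than one.
For peer review, it shows that a surviving ring in which every paper gets $r$ reviews from members and every member authors $t$ of the papers has at least $(z+1)r$ members or at least $(z+1)t$ papers.
This is best possible for all $z$, $r$, and~$t$.
\end{abstract}

\section{Introduction}

A collusion ring is a group of researchers who arrange to review each other's submissions favorably~\cite{littman}.
Its simplest form is a \emph{review cycle}, in which each member reviews a paper of the next.
Boehmer, Bredereck, and Nichterlein~\cite{bbn} studied the problem \textsc{Cycle-Free Reviewing} of finding an assignment with no review cycle of length at most~$z$.
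They showed that it is NP-hard and gave conditions under which a solution always exists.

Excluding short cycles is only a means of excluding rings.
A ring that wants to decide the fate of its papers needs several friendly reviews for each of them, and it can try to avoid short cycles by recruiting more members.
How many does it need?
There is an obvious strategy.
The members split into $z+1$ groups, each group writes its papers jointly, and each group reviews the papers of the next.
We show that this strategy is optimal.
The same question, asked about a whole venue instead of a ring, is how large $z$ can be before cycle-free reviewing becomes impossible for every choice of qualifications.

Agents and papers form a bipartite digraph, and both questions ask how dense such a digraph can be without short directed cycles.
This is the bipartite form of the Caccetta--H\"aggkvist problem.

\subsection{Related Work}

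Cycle-free assignments were studied by Guo et al.~\cite{guo}, Barrot et al.~\cite{barrot}, and Boehmer et al.~\cite{bbn}.
Jecmen et al.~\cite{jecmen} compare them with other defenses against manipulation.
In recent simulations of Xing and Brian~\cite{xing}, forbidding review cycles of length two leaves distributed rings almost unaffected.

Caccetta and H\"aggkvist~\cite{ch} conjectured in 1978 that every $n$-vertex digraph of minimum out-degree~$r\ge1$ has a cycle of length at most $\lceil n/r\rceil$.
Chv\'atal and Szemer\'edi~\cite{cs} proved the bounds $2n/(r+1)$ and $n/r+2500$, and Shen~\cite{shen02} lowered the additive constant to~$73$.
The conjecture is known for $r\le\sqrt{n/2}$~\cite{shen00} and for vertex-transitive digraphs~\cite{hamidoune}.
We refer to Sullivan~\cite{sullivan} for a survey and to Steiner~\cite{steiner} for a recent account.

The work closest to ours is that of Seymour and Spirkl~\cite{ss}.
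They conjectured that a bipartite digraph with $n$ vertices on each side and all out-degrees larger than $n/(z+1)$ has a cycle of length at most~$2z$ \cite[1.2]{ss} (see also \cite[Conjecture~2.28]{reiher}).
They proved this for $z\in\{1,2,3,4,6\}$, for $z\ge 224{,}539$, and for regular digraphs.
For $z\le4$ they proved the stronger statement in which only the \emph{sum} of the two relative minimum out-degrees has to exceed $2/(z+1)$.
We use two of their ideas.
The first is that a small distance layer forces the preceding layers on the other side to be large \cite[4.1]{ss}.
The second is to weight vertices by their in-degree when counting pairs \cite[5.1]{ss}.

\subsection{Outline and Contributions}

In Section~\ref{sec:main}, we prove the sum statement for every~$z$ (Theorem~\ref{thm:main}).
It is new for all $z\ge5$, and for these values our proof is self-contained.
For $z\le4$ we cite~\cite{ss}.
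The main new ingredient is a way to combine two counts of vertex pairs so that every vertex whose neighborhoods grow too slowly for one count pays for this in the other.

In Section~\ref{sec:consequences}, we derive three consequences.
\begin{enumerate}
\item The conjecture of Seymour and Spirkl stated above holds for every~$z$ (Corollary~\ref{cor:ss}).
\item Every $n$-vertex bipartite digraph of minimum out-degree~$r\ge 1$ has a cycle of length at most $n/r$, whatever the sizes of its sides. The same holds whenever all cycle lengths are divisible by some $m\ge2$ (Corollary~\ref{cor:ch}). Thus, the Caccetta--H\"aggkvist conjecture is true for these digraphs.
\item We obtain a sharp lower bound on the size of collusion rings in $z$-cycle-free assignments, and a sharp necessary condition for such assignments to exist (Corollary~\ref{cor:ring} and Proposition~\ref{prop:tight}).
\end{enumerate}
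We do not prove the Caccetta--H\"aggkvist conjecture for general digraphs.

\section{Preliminaries}

For $n\in\mathbb N$, let $[n]:=\{1,\dots,n\}$.
We write $\avg_{v\in U}f(v)$, or $\avg_U f$, for the average of a function~$f$ over a finite nonempty set~$U$.
Digraphs are finite and nonempty and have no parallel arcs.
Walks and cycles are directed, and a loop is a cycle of length one.
We frequently use that a closed walk of positive length~$\ell$ contains a cycle of length at most~$\ell$.

We use the review model of~\cite{bbn}.
There is a set $A$ of $n_A$ agents and a set $P$ of $n_P$ papers.
The \emph{review graph} of an assignment has an arc from each paper to each of its authors and from each agent to each paper it reviews.
A \emph{review cycle of length~$\ell$} is a cycle of length~$2\ell$ in this graph.
An assignment is \emph{$z$-cycle-free} if it has no review cycle of length at most~$z$.
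It is \emph{$c$-$r$-valid} if every agent reviews at most $c$ papers and every paper gets exactly $r$ reviews.
For positive integers $r$ and $t$, an \emph{$(r,t)$-ring} consists of nonempty sets $A'\subseteq A$ and $P'\subseteq P$ such that every paper in~$P'$ is reviewed by at least $r$ agents from~$A'$ and every agent in~$A'$ authors at least $t$ papers from~$P'$.
For example, a review cycle is a $(1,1)$-ring.

Let $G$ be any bipartite digraph with nonempty sides $A$ and~$P$.
The \emph{density} of a subset of one side is its size divided by the size of that side.
For $\alpha,\beta>0$, we call $G$ \emph{$(\alpha,\beta)$-dense} if every vertex of~$P$ has at least $\alpha|A|$ out-neighbors and every vertex of~$A$ has at least $\beta|P|$ out-neighbors.
Table~\ref{tab:notation} collects the notation of Section~\ref{sec:main}.
We need the following known cases.

\begin{proposition}[{Seymour and Spirkl \cite[1.6, 1.7, and Section~2]{ss}}]\label{prop:small}
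Let $z\in\{1,2,3,4\}$ and $\alpha+\beta>2/(z+1)$. Then every $(\alpha,\beta)$-dense bipartite digraph has a cycle of length at most~$2z$.
\end{proposition}

For $z\le2$, they prove this under the assumption $z\alpha+\beta>1$, which follows from ours if the sides are named so that $\alpha\ge\beta$.

\begin{table}[t]
\caption{Notation for Section~\ref{sec:main}. The argument $v$ is omitted when it is clear.}
\label{tab:notation}
\begin{tabularx}{\linewidth}{lX}
\toprule
Symbol & Meaning\\
\midrule
$K$, $s$, $s'$, $\gamma$ & $K=z+1$, \ $s=\lceil K/2\rceil$, \ $s'=\lfloor K/2\rfloor$, \ $\gamma=(7z+5)/10$\\
$d$, $d'$ & $(d,d')=(\beta,\alpha)$ for $v\in A$ and $(d,d')=(\alpha,\beta)$ for $v\in P$\\
$N_j(v)$ & vertices at distance exactly $j$ from $v$\\
$X_i(v)$, $x_i(v)$ & $N_1(v)\cup N_3(v)\cup\dots\cup N_{2i-1}(v)$ and its density\\
$Y_i(v)$, $y_i(v)$ & $N_2(v)\cup N_4(v)\cup\dots\cup N_{2i}(v)$ and its density, with $Y_0(v)=\emptyset$\\
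$\Delta_j(v)$, $L(v)$ & the lag $\Delta_j=jd-x_j$ and the total lag $L=\Delta_s+\Delta_{s'}$\\
\bottomrule
\end{tabularx}
\end{table}

\section{Short Cycles in Bipartite Digraphs}\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Every $(\alpha,\beta)$-dense bipartite digraph has a cycle of length at most $4/(\alpha+\beta)$.
\end{theorem}

Such a digraph has a cycle because all out-degrees are positive.
If a shortest cycle has length two, then the claim follows from $\alpha+\beta\le2$.
Otherwise its length is $2(z+1)$ for some $z\ge1$, and we have to show that $\alpha+\beta\le2/(z+1)$.
By Proposition~\ref{prop:small}, we may assume $z\ge5$.
We fix such a~$z$ and define $K$, $s$, $s'$, and $\gamma$ as in Table~\ref{tab:notation}.
Note that
\begin{equation}\label{eq:gamma}
s+s'=K,\qquad s\le \tfrac23K\le\gamma,\qquad \gamma-K/2=z/5 .
\end{equation}

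The idea of the proof is as follows.
If the part of the opposite side that a vertex can reach grew by a full out-neighborhood in every two steps, then counting pairs would give a short cycle.
A vertex that lags behind this rate reaches unusually much of its own side (Section~\ref{sec:growth}).
It therefore does well in a second count, in which vertices are weighted by their in-degree (Section~\ref{sec:count}).
It can harm the second count only through its in-neighbors, and these do well in the first count.
A suitable combination of both counts gives a contradiction (Section~\ref{sec:combine}).

\subsection{A Minimal Counterexample}

We start with a crude bound for general digraphs.
The growth argument in its proof is standard and appears, for instance, in~\cite{gv}.

\begin{lemma}\label{lem:crude}
Every $n$-vertex digraph without cycles of length at most~$z$ has a vertex of out-degree less than~$n/\gamma$.
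\end{lemma}

\begin{proof}
Take a counterexample with $n$ minimum, and note that $n\ge2$.
Every nonempty proper vertex subset~$S$ contains a vertex with fewer than $|S|/\gamma$ out-neighbors in~$S$.
This vertex has more than $(n-|S|)/\gamma$ out-neighbors outside~$S$.
Let $q:=1-1/\gamma$.
By induction on~$j$, for every vertex~$v$ at most $q^j(n-1)$ vertices are at distance more than~$j$ from~$v$.

For distinct vertices $u$ and~$v$, the distance from $u$ to~$v$ exceeds $\lfloor z/2\rfloor$ or the distance from $v$ to~$u$ exceeds $\lceil z/2\rceil$.
Counting ordered pairs gives $q^{\lfloor z/2\rfloor}+q^{\lceil z/2\rceil}\ge1$.
On the other hand, for $\varepsilon:=5/(7z)\le1/7$ we have $q=(1-\varepsilon)/(1+\varepsilon)\le e^{-2\varepsilon}$. Hence,
\[
q^{\lfloor z/2\rfloor}+q^{\lceil z/2\rceil}
\le q^{z/2}\bigl(q^{1/2}+q^{-1/2}\bigr)
=\frac{2q^{z/2}}{\sqrt{1-\varepsilon^2}}
\le\frac{14\,e^{-5/7}}{\sqrt{48}}<0.99,
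\]
a contradiction.
\end{proof}

Suppose that some bipartite digraph without cycles of length at most~$2z$ is $(\alpha,\beta)$-dense for some $\alpha,\beta>0$ with
\begin{equation}\label{eq:sum}
\alpha+\beta>2/K .
\end{equation}
Among all such digraphs, choose $G$ with the fewest vertices.
After increasing $\alpha$ and~$\beta$ and deleting arcs, we may assume that every vertex of~$P$ has exactly $\alpha|A|$ out-neighbors and every vertex of~$A$ has exactly $\beta|P|$.
By symmetry, we may assume $\alpha\ge\beta$.
We call $\alpha$ the \emph{out-density} of~$P$ and $\beta$ that of~$A$.
Whenever a vertex~$v$ is under discussion, $d$ is the out-density of its side and $d'$ that of the opposite side.

In~$G$, Lemma~\ref{lem:crude} takes the following form.

\begin{lemma}\label{lem:closed}
Let $W\ne\emptyset$ and $W'$ be subsets of different sides of~$G$.
Suppose that every vertex of~$W$ has an out-neighbor in~$W'$ and that all out-neighbors of vertices of~$W'$ lie in~$W$.
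Then the density of~$W$ is more than $\gamma$ times the out-density of the side containing~$W'$.
\end{lemma}

\begin{proof}
Form a digraph on~$W$ with an arc from $u$ to~$w$ whenever $G$ has a walk of length two from $u$ to~$w$.
It has no cycle of length at most~$z$.
Each of its out-neighborhoods contains the whole out-neighborhood in~$G$ of some vertex of~$W'$.
Now apply Lemma~\ref{lem:crude}.
\end{proof}

Taking $W=A$ and $W'=P$ gives $\alpha<1/\gamma$.
With \eqref{eq:gamma} and \eqref{eq:sum}, the numbers $\alpha$ and $\rho:=\alpha/\beta$ thus satisfy
\begin{equation}\label{eq:range}
\frac1K<\alpha<\frac3{2K},\qquad 1\le\rho<3 .
\end{equation}

\subsection{Growth of Neighborhoods}\label{sec:growth}

For a vertex~$v$, define $X_i$, $Y_i$, $x_i$, and $y_i$ as in Table~\ref{tab:notation}.
Thus, $X_i$ lies on the side opposite to~$v$, the set $Y_i$ lies on the side of~$v$, and $x_1=d$.
All out-neighbors of vertices of~$Y_{i-1}$ lie in~$X_i$.
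For $i\le z$, all out-neighbors of vertices of~$X_i$ lie in~$Y_i$, because $v$ is on no cycle of length at most~$2z$.
Moreover,
\begin{equation}\label{eq:nested}
Y_{i-1}(u)\subseteq X_i(v)\qquad\text{for all }u\in N_1(v).
\end{equation}

We first show that growth on one side can only be slow if much of the other side has been reached.
The first claim of~(a) and claim~(b) are essentially \cite[4.1]{ss}.

\begin{lemma}\label{lem:layers}
Let $v$ be a vertex and $i\in[s]$.
\begin{enumerate}
\item[(a)] If $x_{i+1}<x_i+d$, then $y_i>\gamma d'$ and $x_{i+1}\ge x_i+d-(2/K-d'/y_i)\,x_i$.
\item[(b)] If $x_i\le\gamma d$, then $y_i\ge y_{i-1}+d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta:=x_i+d-x_{i+1}>0$, so that $N_{2i+1}(v)$ has density $d-\eta$.
For every vertex of~$Y_i$, the out-neighbors in~$X_i$ have density at least~$\eta$.
Lemma~\ref{lem:closed} with $W=Y_i$ and $W'=X_i$ gives $y_i>\gamma d'$.
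The subdigraph induced by $X_i\cup Y_i$ does not contain~$v$ and is $(d'/y_i,\eta/x_i)$-dense.
By the minimality of~$G$, we have $d'/y_i+\eta/x_i\le2/K$, which is the second claim.

(b) If $y_i<y_{i-1}+d'$, then $N_{2i}(v)$ has density less than~$d'$.
So every vertex of~$X_i$ has an out-neighbor in~$Y_{i-1}$.
Lemma~\ref{lem:closed} with $W=X_i$ and $W'=Y_{i-1}$ gives $x_i>\gamma d$.
\end{proof}

The \emph{lag} $\Delta_j:=jd-x_j$ measures how far $v$ is behind linear growth.
Next, we bound it in terms of what $v$ reaches on its own side.

\begin{lemma}\label{lem:lag}
Let $v$ be a vertex and $j\in[s]$ with $\Delta_j>0$.
Put $h:=y_{j-1}/d'$ and $\xi:=h-K/2$.
Then $y_j\ge y_{j-1}+d'$, and there is an $\ell\in[j-1]$ with $h>\gamma+\ell-1$ such that
\begin{equation}\label{eq:lag}
\Delta_i\le\frac{2\xi d}{Kh}\sum_{m=j-\ell}^{i-1}m\qquad\text{for all }i\in[j].
\end{equation}
Furthermore, (a) $\Delta_j\le d^2\binom j2$, and (b) $\Delta_j\le d\xi/4$ if $j\le K/2$.
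\end{lemma}

\begin{proof}
For $i\le j$ we have $x_i\le x_j<jd\le\gamma d$, so $y_i\ge y_{i-1}+d'$ by Lemma~\ref{lem:layers}(b).
Since $\Delta_1=0<\Delta_j$, some $i\in[j-1]$ satisfies $x_{i+1}<x_i+d$.
Let $j-\ell$ be the smallest such index.
By Lemma~\ref{lem:layers}(a), $y_{j-\ell}>\gamma d'$, and therefore $h>\gamma+\ell-1$.

Let $\kappa:=2/K-1/h=2\xi/(Kh)$.
Then $\kappa>0$.
Also $\kappa<d$, since $2/K<d+d'$ and $1/h\ge d'$.
For $i\le j-\ell$ we have $\Delta_i\le0$.
For $j-\ell\le i\le j-1$, Lemma~\ref{lem:layers}(a) and $y_i\le y_{j-1}$ give $x_{i+1}\ge(1-\kappa)x_i+d$, that is,
\[
\Delta_{i+1}\le(1-\kappa)\Delta_i+i\kappa d .
\]
This proves \eqref{eq:lag} by induction on~$i$, and (a) follows from $\kappa<d$.

For (b), we have $2j-1\le z$, so \eqref{eq:lag} yields $\Delta_j\le d\xi\,\ell(z-\ell)/(Kh)$.
Since $K(\gamma-1)=(7z^2+2z-5)/10\ge9z^2/16$, we get
\[
4\ell(z-\ell)=K\ell+\ell(3z-1-4\ell)\le K\ell+\tfrac9{16}z^2\le K(\gamma+\ell-1)<Kh.\qedhere
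\]
\end{proof}

The \emph{total lag} of~$v$ is $L(v):=\Delta_s+\Delta_{s'}=Kd-x_s-x_{s'}$.
We call $v$ \emph{lagging} if $L(v)>0$.
We also define
\[
\lambda:=\frac{1-\sqrt\alpha}{1+\sqrt\alpha}.
\]
By \eqref{eq:range}, $\lambda<z/(\sqrt K+1)^2$.
Hence $\lambda<z/10$, and $\lambda<z/13$ if $z\ge6$.

\begin{lemma}\label{lem:total}
If $v$ is lagging, then $L(v)\le\frac98\,d\,(y_{s-1}/d'-s-\lambda)$.
\end{lemma}

\begin{proof}
Let $h:=y_{s-1}/d'$, $\xi:=h-K/2$, and $c:=s-K/2+\lambda$.
We have to show $L(v)\le\frac98d(\xi-c)$.
For this it suffices to have
\begin{equation}\label{eq:suffices}
L(v)\le d\xi/2\qquad\text{and}\qquad c\le\xi/2 .
\end{equation}

If $K$ is even, then $s=s'=K/2$ and $\Delta_s>0$.
Lemma~\ref{lem:lag} gives $L(v)\le d\xi/2$ and $\xi>z/5$.
As $c=\lambda<z/10$, we have \eqref{eq:suffices}.

Now let $K$ be odd.
Then $z\ge6$, $s'=s-1=z/2$, and $c=\lambda+1/2$.
In particular, $c\le\xi/2$ whenever $\xi>z/5+1$.
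If $\Delta_s\le0$, then $\Delta_{s-1}>0$, and Lemma~\ref{lem:lag} with $j=s-1$ gives $h\ge y_{s-2}/d'+1>\gamma+1$ and $L(v)\le\Delta_{s-1}\le d\xi/4$.
Again \eqref{eq:suffices} holds.

It remains to consider $\Delta_s>0$.
Let $\ell$ be given by Lemma~\ref{lem:lag} with $j=s$.
Adding \eqref{eq:lag} for $i=s$ and $i=s-1$ gives
\[
L(v)\le d\xi\,\frac{2\ell(K-\ell)-z}{Kh}.
\]
If $\ell\ge2$, then $\xi>z/5+1$.
Moreover, $\frac9{16}K^2\le(7z^2+22z-5)/10=K(\gamma-1)+2z$, so
\[
4\ell(K-\ell)-2z=K\ell+\ell(3K-4\ell)-2z\le K\ell+\tfrac9{16}K^2-2z\le K(\gamma+\ell-1)<Kh,
\]
and \eqref{eq:suffices} follows.
If $\ell=1$, then $L(v)<d\xi/\gamma\le d\xi/4.7$.
Here $\xi>z/5$, so $c<z/13+z/12<\frac{125}{156}\xi$.
The claim follows from $\frac98\cdot\frac{31}{156}>\frac1{4.7}$.
\end{proof}

\subsection{Two Ways of Counting Pairs}\label{sec:count}

Both counts rest on the same observation.
If $u\in X_s(v)$ and $v\in X_{s'}(u)$, then $G$ has a closed walk of length at most $(2s-1)+(2s'-1)=2z$.
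Hence,
\begin{equation}\label{eq:pairs}
\text{no two vertices $u,v$ satisfy both $u\in X_s(v)$ and $v\in X_{s'}(u)$.}
\end{equation}
The first count treats all pairs alike.

\begin{lemma}\label{lem:first}
$\avg_A L+\avg_P L>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:pairs}, $\avg_Ax_s+\avg_Px_{s'}\le1$ and $\avg_Px_s+\avg_Ax_{s'}\le1$.
Thus, $\avg_AL+\avg_PL\ge K(\alpha+\beta)-2$, which is positive by~\eqref{eq:sum}.
\end{proof}

For the second count, fix a side $U\in\{A,P\}$ with out-density~$d$.
Let $U'$ be the other side, with out-density~$d'$.
Let $\mu$ be the distribution on~$U'$ of a uniformly random out-neighbor of a uniformly random vertex of~$U$.
Choose $v\in U$ uniformly and, independently, $u\in U'$ according to~$\mu$.
The two events in \eqref{eq:pairs} are disjoint, so
\begin{equation}\label{eq:second}
\avg_{v\in U}\Bigl(\mu\bigl(X_s(v)\bigr)+\avg_{u\in N_1(v)}x_{s'}(u)\Bigr)\le1 .
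\end{equation}
We have two lower bounds on $\mu(X_s(v))$.
The first will be used for lagging vertices and the second for all others.
The proof of the second follows \cite[5.1]{ss}.

\begin{lemma}\label{lem:mu}
Every $v\in U$ satisfies
\begin{enumerate}
\item[(a)] $\mu(X_s(v))\ge y_{s-1}(v)$, and
\item[(b)] $\mu(X_s(v))\ge\mu(N_1(v))+\avg_{u\in N_1(v)}x_{s-1}(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) holds because all out-neighbors of vertices of $Y_{s-1}(v)$ lie in $X_s(v)$.

For (b), let $f(w)$, for $w\in U$, be the fraction of the vertices $u\in N_1(v)$ with $w\in X_{s-1}(u)$.
If $f(w)>0$, then $N_1(w)\subseteq X_s(v)$.
If $w\in X_{s-1}(u)$, then $u\notin N_1(w)$, since $G$ has no cycle of length at most $2s-2$.
Thus, at least an $f(w)$-fraction of $N_1(v)$ lies outside $N_1(w)$.
These two sets have the same size, so at least an $f(w)$-fraction of $N_1(w)$ lies in $X_s(v)\setminus N_1(v)$.
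Averaging over~$w$ gives
\[
\mu\bigl(X_s(v)\setminus N_1(v)\bigr)\ge\avg_{w\in U}f(w)=\avg_{u\in N_1(v)}x_{s-1}(u).\qedhere
\]
\end{proof}

By the Cauchy--Schwarz inequality, the term $\mu(N_1(v))$ is at least~$d$ on average.
However, this term is not available when we use bound~(a).
The next lemma shows that little is lost by omitting it for the lagging vertices.
For $v\in U$, define
\[
b(v):=\begin{cases}2/(1+\sqrt d)&\text{if $v$ is lagging,}\\ \mu(N_1(v))/d&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:b}
$\avg_U b\ge1$.
\end{lemma}

\begin{proof}
For functions $\varphi,\psi$ on~$U'$, write $\langle\varphi,\psi\rangle:=\avg_{U'}\varphi\psi$.
For $v\in U$, let $p_v$ be $1/d$ times the indicator function of $N_1(v)$, so that $p_v$ has average one.
Then $\mu(N_1(v))/d=\langle p_v,\avg_{w\in U}p_w\rangle$.
Let $\Lambda\subseteq U$ be the set of lagging vertices and $f$ its density.
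The function $g:=\frac1{|U|}\sum_{v\in U\setminus\Lambda}p_v$ has average $1-f$.
We have to show that
\[
Q:=\frac1{|U|}\sum_{v\in U\setminus\Lambda}b(v)=\langle g,g\rangle+\frac1{|U|}\sum_{w\in\Lambda}\langle g,p_w\rangle
\]
is at least $1-2f/(1+\sqrt d)$.

If $f=0$, then $Q=\langle g,g\rangle\ge1$.
Otherwise, choose $w\in\Lambda$ minimizing $\langle g,p_w\rangle$.
Put $m:=d\langle g,p_w\rangle\ge0$ and $\omega:=m+f$.
Applying the Cauchy--Schwarz inequality on $N_1(w)$ and on its complement gives
\[
Q\ge\frac{m^2}d+\frac{(1-f-m)^2}{1-d}+\frac{fm}d=\frac{m\omega}d+\frac{(1-\omega)^2}{1-d}.
\]
If $\omega\le2d/(1+\sqrt d)$, then we use $\omega^2/d+(1-\omega)^2/(1-d)\ge1$ and obtain
\[
Q\ge1-\frac{f\omega}d\ge1-\frac{2f}{1+\sqrt d}.
\]
If $\omega>2d/(1+\sqrt d)$, then $m\omega/d\ge2m/(1+\sqrt d)$, and the claim follows from the identity
\[
\frac{(1-\omega)^2}{1-d}=1-\frac{2\omega}{1+\sqrt d}+\frac{(\omega-\sqrt d)^2}{1-d}.\qedhere
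\]
\end{proof}

We now define the \emph{surplus} of $v\in U$ in the second count as
\[
H(v):=\mu\bigl(X_s(v)\bigr)+\avg_{u\in N_1(v)}x_{s'}(u)-zd'-\beta\,b(v).
\]
Doing this for both choices of~$U$ defines $H$ on all vertices of~$G$.

\begin{lemma}\label{lem:second}
$\avg_AH\le-(z-1)(\alpha-\beta)/2$ and $\avg_PH\le(z+1)(\alpha-\beta)/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:second}, Lemma~\ref{lem:b}, and \eqref{eq:sum},
\[
\avg_UH\le1-zd'-\beta\le(z+1)(\alpha+\beta)/2-zd'-\beta .
\]
Substitute $d'=\alpha$ for $U=A$ and $d'=\beta$ for $U=P$.
\end{proof}

\subsection{Combining the Two Counts}\label{sec:combine}

The following inequality links the two counts at every single vertex.

\begin{lemma}\label{lem:pointwise}
For every vertex~$v$ and every $\theta$ with $\frac98\,d/d'\le\theta\le4\,d/d'$, we have $L(v)\le\theta H(v)$.
\end{lemma}

\begin{proof}
Let $u\in N_1(v)$ and $j\in\{s-1,s'\}$.
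Note that $j\le s'\le K/2$, and that the roles of $d$ and~$d'$ are exchanged at~$u$.
If $\Delta_j(u)>0$, then Lemma~\ref{lem:lag} and \eqref{eq:nested} give $x_{s'}(v)\ge y_{j-1}(u)>\gamma d$ and
\[
0<\Delta_j(u)\le\frac{d'}4\Bigl(\frac{x_{s'}(v)}d-\frac K2\Bigr)\le-\frac{d'}{8d}\,L(v),
\]
where the last step uses $x_{s'}(v)\le x_s(v)$.
Consequently, in all cases,
\begin{equation}\label{eq:neighbor}
\Delta_j(u)\le\max\Bigl\{0,\,-\frac{d'}{8d}\,L(v)\Bigr\}.
\end{equation}

Suppose that $v$ is not lagging.
Then $\mu(N_1(v))=d\,b(v)\ge\beta\,b(v)$.
Using Lemma~\ref{lem:mu}(b), the identity $(s-1)+s'=z$, and \eqref{eq:neighbor}, we get
\[
H(v)\ge-\avg_{u\in N_1(v)}\bigl(\Delta_{s-1}(u)+\Delta_{s'}(u)\bigr)\ge\frac{d'}{4d}\,L(v).
\]
Since $L(v)\le0$ and $\theta\le4d/d'$, it follows that $\theta H(v)\ge L(v)$.

Suppose that $v$ is lagging.
By \eqref{eq:neighbor}, every $u\in N_1(v)$ has $x_{s'}(u)\ge s'd'$.
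Moreover,
\[
\beta\,b(v)=\frac{2\beta}{1+\sqrt d}\le\frac{2d'}{1+\sqrt\alpha}=(1+\lambda)d' .
\]
Indeed, this is an equality for $v\in P$, and for $v\in A$ it holds because $x\mapsto x/(1+\sqrt x)$ is increasing.
Lemma~\ref{lem:mu}(a) and Lemma~\ref{lem:total} now give
\[
H(v)\ge y_{s-1}(v)+s'd'-zd'-(1+\lambda)d'=y_{s-1}(v)-(s+\lambda)d'\ge\frac{8d'}{9d}\,L(v).
\]
Since $L(v)>0$ and $\theta\ge\frac98d/d'$, again $\theta H(v)\ge L(v)$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\avg_AL+\avg_PL\le0$, contradicting Lemma~\ref{lem:first}.
On~$A$ we have $d/d'=1/\rho$.
Lemma~\ref{lem:pointwise} with $\theta=4/\rho$ and Lemma~\ref{lem:second} give
\begin{equation}\label{eq:sideA}
\avg_AL\le-\frac4\rho\,(z-1)\,\frac{\alpha-\beta}2 .
\end{equation}

\paragraph{Case 1: $\rho\le3/2$.}
On~$P$ we have $d/d'=\rho$.
The same two lemmas with $\theta=9\rho/8$ give
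\[
\avg_PL\le\frac{9\rho}8\,(z+1)\,\frac{\alpha-\beta}2 .
\]
As $z\ge5$, we have $\frac{9\rho}8\le\frac{27}{16}<\frac{16}9\le\frac4\rho\cdot\frac{z-1}{z+1}$.
Adding \eqref{eq:sideA} gives $\avg_AL+\avg_PL\le0$.

\paragraph{Case 2: $\rho>3/2$.}
By \eqref{eq:range}, $\rho<3$.
Hence $9(\rho-1)-2\rho^2=(2\rho-3)(3-\rho)>0$, and \eqref{eq:sideA} becomes
\[
\avg_AL\le-2(z-1)\,\alpha\,\frac{\rho-1}{\rho^2}\le-\frac49(z-1)\,\alpha .
\]
By Lemma~\ref{lem:lag}(a) and \eqref{eq:range}, every $v\in P$ satisfies
\[
L(v)\le\alpha^2\Bigl(\binom s2+\binom{s'}2\Bigr)\le\frac{\alpha^2z^2}4\le\frac{3z^2}{8(z+1)}\,\alpha .
\]
Since $27z^2<32(z^2-1)$, we again get $\avg_AL+\avg_PL\le0$.
\end{proof}

\section{Consequences}\label{sec:consequences}

We first turn to the two conjectures from the introduction and then return to peer review.

\subsection{The Conjectures of Seymour--Spirkl and Caccetta--H\"aggkvist}

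\begin{corollary}\label{cor:ss}
For every $z\ge1$, every bipartite digraph with $n$ vertices on each side and all out-degrees larger than $n/(z+1)$ has a cycle of length at most~$2z$.
\end{corollary}

\begin{proof}
The digraph is $(\alpha,\alpha)$-dense for some $\alpha>1/(z+1)$.
By Theorem~\ref{thm:main}, it has a cycle of length less than $2z+2$, and this length is even.
\end{proof}

Because Theorem~\ref{thm:main} only involves the sum of the two out-densities, it also handles sides of different sizes.
This gives the Caccetta--H\"aggkvist bound, even without rounding up.
Bipartite digraphs are the case $m=2$ of the next statement.

\begin{corollary}\label{cor:ch}
Let $D$ be an $n$-vertex digraph of minimum out-degree $r\ge1$ in which all cycle lengths are divisible by some integer $m\ge2$.
Then $D$ has a cycle of length at most~$n/r$.
\end{corollary}

\begin{proof}
By passing to a strong component that no arc leaves, we may assume that $D$ is strongly connected.
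Its vertex set then splits into nonempty classes $V_i$, $i\in\mathbb Z_m$, such that every arc leaving~$V_i$ ends in~$V_{i+1}$.
Let $mg$ be the length of a shortest cycle.

For $i\ne j$, form a bipartite digraph with sides $V_i$ and~$V_j$.
It has an arc from $u$ to a vertex~$v$ of the other side if $D$ has a walk of length less than~$m$ from $u$ to~$v$.
All its out-degrees are at least~$r$.
A cycle of length~$2\ell$ in it yields a closed walk of length~$m\ell$ in~$D$, so $\ell\ge g$.
Theorem~\ref{thm:main} gives
\[
\frac2g\ge\frac r{|V_i|}+\frac r{|V_j|}\ge\frac{4r}{|V_i|+|V_j|}.
\]
Thus, $|V_i|+|V_j|\ge2gr$ for all $i\ne j$.
Averaging over all pairs gives $n\ge mgr$.
\end{proof}

Equality holds for a cycle of length~$mg$ in which every vertex is replaced by $r$ copies.

\subsection{The Size of Collusion Rings}

\begin{corollary}\label{cor:ring}
Every $(r,t)$-ring $(A',P')$ in a $z$-cycle-free review assignment satisfies
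\[
\frac r{|A'|}+\frac t{|P'|}\le\frac2{z+1}.
\]
In particular, $|A'|\ge(z+1)r$ or $|P'|\ge(z+1)t$, and $|A'|\cdot|P'|\ge(z+1)^2rt$.
\end{corollary}

\begin{proof}
Restrict the review graph to $A'\cup P'$ and reverse all arcs.
The result is $(r/|A'|,\,t/|P'|)$-dense, and all its cycles have length at least $2z+2$.
Theorem~\ref{thm:main} gives the inequality.
The bound on the product follows from the inequality of arithmetic and geometric means.
\end{proof}

If every agent authors at least $t\ge1$ papers and every paper needs $r\ge1$ reviews, then the whole venue is an $(r,t)$-ring in every valid assignment.
Hence, \textsc{Cycle-Free Reviewing} has no solution if
\[
\frac r{n_A}+\frac t{n_P}>\frac2{z+1},
\]
regardless of qualifications and reviewer capacities.
The strategy from the introduction shows that all these bounds are attained.

\begin{proposition}\label{prop:tight}
For all positive integers $z$, $r$, and~$t$, there is an instance with $(z+1)r$ agents and $(z+1)t$ papers that has a $t$-$r$-valid $z$-cycle-free assignment in which $(A,P)$ is an $(r,t)$-ring.
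\end{proposition}

\begin{proof}
For each $i\in\mathbb Z_{z+1}$, take a group of $r$ agents who jointly author $t$ papers.
Let every agent of group~$i$ review all papers of group~$i+1$.
Every agent then reviews $t$ papers and every paper gets $r$ reviews.
The length of every review cycle is a multiple of $z+1$.
\end{proof}

\section{Conclusion}

We proved a sharp bound on the girth of bipartite digraphs in terms of the sum of their two out-densities.
It settles the conjecture of Seymour and Spirkl for equal out-densities and the Caccetta--H\"aggkvist conjecture for all digraphs whose cycle lengths have a common divisor larger than one.
For program chairs, it says what forbidding short review cycles achieves: rings that control several reviews per paper are not excluded, but their size must grow linearly both in~$z$ and in the number of reviews they control.

Our bound is attained when the two out-densities are equal, and we do not expect it to be tight otherwise.
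Seymour and Spirkl \cite[1.5]{ss} conjecture that $z\alpha+\beta>1$ already forces a cycle of length at most~$2z$.
This would imply the Caccetta--H\"aggkvist conjecture in full, which corresponds to rings in which each member writes one single-author paper.
For such rings, Corollary~\ref{cor:ring} gives exactly the bound $2n/(r+1)$ of Chv\'atal and Szemer\'edi~\cite{cs}, and so loses a factor of up to two.
It would be interesting to know how far the weights on $\alpha$ and~$\beta$ can be moved apart with our method.
Another question is whether every ring that nearly attains the bound of Corollary~\ref{cor:ring} is close to a cycle of groups, since this could help to detect such rings.

\end{document}
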